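\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{\mathsf{T}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\disc}{disc}
\newcommand{\case}[1]{\medskip\noindent\framebox{#1.}\ }

\begin{document}
\title{Squarefree discriminants and walk determinants\\ of random symmetric matrices over $\F_q[t]$}
\author{Claude}
\date{Autonomous unpublished manuscript}
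\maketitle

\begin{abstract}
Let $A$ be a random symmetric $n\times n$ matrix and $b$ a random vector, both with entries in $\{0,1\}$. Lvov and Van Werde conjectured that, as $n\to\infty$, the walk determinant $\det(b,Ab,\ldots,A^{n-1}b)$ and the discriminant of the characteristic polynomial of $A$ are squarefree with probabilities given by explicit Euler products.

We prove the function field versions of both conjectures, for every odd $q$. The entries are uniformly random polynomials over $\F_q$ of degree at most $e$, where $q$ and $e\ge1$ stay fixed as $n\to\infty$. The local factors are the predicted ones.

The main step is to exclude square factors of large degree. We impose the equations of a square factor at about $\log n$ of its Frobenius conjugates and count the solutions using the Hilbert--Kunz function of a quadric. This requires a lower bound for the ranks of linear combinations of resolvents of $A$, which we prove uniformly over $\overline{\F}_q$.
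\end{abstract}

\tableofcontents

\section{Introduction}

Wang and Xu \cite{WX06} discovered that an arithmetic condition can certify that a graph is determined by spectral data. Two conditions of this kind concern a symmetric matrix $A\in M_n(\mathbb Z)$, a vector $b\in\mathbb Z^n$, and the quantities
\begin{equation}\label{eq_def}
W=\det(b,Ab,\ldots,A^{n-1}b),\qquad \Delta=\disc_x\det(xI-A),
\end{equation}
called the walk determinant and the discriminant. If $W$ is squarefree, then the polynomial $\det(xI-A-ybb^\tp)$ determines $(A,b)$ up to signed permutations. This is Van Werde's variant \cite{VW25} of a criterion of Wang \cite{Wan17}. If $\Delta$ is odd and squarefree, then by a theorem of Wang and Yu \cite{WY16}, only signed permutations conjugate $A$ to an integer matrix within $O_n(\mathbb Q)$.

Computations suggest that each condition holds for a positive proportion of $0/1$ matrices. Recently, Lvov and Van Werde \cite[\S1.1]{LVW26} predicted the exact proportions. For $u>1$, put
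$$
\rho_W(u)=\left(1-\frac1{u^2}-\frac1{u^3}+\frac1{u^4}\right)\prod_{j\ge1}(1-u^{-2j}),\qquad
\rho_\Delta(u)=\left(1-\frac{3u-1}{u^2(u+1)}\right)\prod_{j\ge1}(1-u^{-2j}).
$$
They conjecture that for uniformly random $0/1$ entries, as $n\to\infty$,
\begin{align*}
\Pr[W\text{ is squarefree}]&\to\prod_p\rho_W(p)=0.2943\ldots,\\
\Pr[\Delta\text{ is odd and squarefree}]&\to\frac67\prod_p\rho_\Delta(p)=0.1686\ldots.
\end{align*}
They obtain these values in a model where $xI-A$ is replaced by a Haar random symmetric matrix over the profinite completion of $\mathbb Z[x]$, and they name the large primes as an obstacle to a proof.

It is known that $W\ne0$ \cite{OT16} and $\Delta\ne0$ \cite{TV17} with high probability. Xiang \cite{Xia26} has shown that almost all graphs are determined by their generalized spectrum, a conclusion that does not require squarefreeness. Large primes have been controlled in related problems, by Nguyen and Wood \cite{NW25} for the cyclicity of cokernels of symmetric matrices, and by Bhargava, Shankar and Wang \cite{BSW22} for discriminants of polynomials of fixed degree.

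Over $\F_q[t]$ much more is known about squarefree values. Poonen \cite{Poo03} found their density for any fixed multivariable polynomial. Carmon and Entin \cite{CE16} treated one-variable polynomials with large coefficients, and Rudnick \cite{Rud14} treated large $q$. In these results either $q$ or the degree of the arguments tends to infinity. In the regime of the conjectures neither does: each entry takes a bounded number of values, while the degrees of $W$ and $\Delta$ grow like $n^2$. To our knowledge, even the positivity of the limiting probabilities was open over $\F_q[t]$.

Here we prove both conjectures over function fields of odd characteristic. Fix an odd prime power $q$ and an integer $e\ge1$.

\begin{definition}
From now on, $A$ is a symmetric $n\times n$ matrix and $b$ is a vector of length $n$. The entries $A_{ij}$ ($i\le j$) and $b_i$ are independent and uniform among the polynomials in $\F_q[t]$ of degree at most $e$. We define $W,\Delta\in\F_q[t]$ by \eqref{eq_def}.
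\end{definition}

A prime is a monic irreducible $P\in\F_q[t]$, and $|P|=q^{\deg P}$.

\begin{theorem}\label{thm_walk}
For every set $\cP$ of primes,
$$
\lim_{n\to\infty}\Pr\left[P^2\nmid W\text{ for all }P\in\cP\right]=\prod_{P\in\cP}\rho_W(|P|).
$$
In particular, the probability that $W$ is squarefree tends to $\prod_P\rho_W(|P|)>0$.
\end{theorem}

\begin{theorem}\label{thm_disc}
For every set $\cP$ of primes,
$$
\lim_{n\to\infty}\Pr\left[P^2\nmid \Delta\text{ for all }P\in\cP\right]=\prod_{P\in\cP}\rho_\Delta(|P|).
$$
In particular, the probability that $\Delta$ is squarefree tends to $\prod_P\rho_\Delta(|P|)>0$.
\end{theorem}

Both rest on the following estimate for the large primes.

\begin{theorem}\label{thm_large}
The probability that $W$ or $\Delta$ is divisible by the square of a prime of degree at least $600\log n$ is $O_{q,e}(n^{-5})$.
\end{theorem}

\begin{rem}
The conjectures over $\mathbb Z$ remain open. Our proof uses the Frobenius map in an essential way and does not apply to them. We also do not treat even $q$. There $\Delta$ is always a square, but the question for $W$ is still meaningful.
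\end{rem}

The two invariants are handled together. A square factor of $W$ or $\Delta$ gives a solution of $r+1$ equations in $r\le3$ unknowns over $\overline{\F}_q$. For example, two double eigenvalues $x_1,x_2$ of $A(t_0)$ give four equations in $(x_1,x_2,t_0)$. After taking a Schur complement, the equations are quadratic in the last column of $A$. A union bound over the solutions is useless when their degree is large. Instead we note that the equations also hold at the first $s$ Frobenius conjugates of a solution. This gives $(r+1)s$ equations in the same $r$ unknowns, of degree about $nq^s$. We show that each unknown costs a factor $q^sn^{O(1)}$ in probability, while each equation saves a factor $\lambda/q$. Thus the total is $n^{O(1)}(\lambda^{r+1}/q)^s$. B\'ezout's theorem would give $\lambda=2$, which suffices only for $q\ge17$. We obtain
\begin{equation}\label{eq_lambda}
\lambda=\frac43-\frac1{3q^2},\qquad\text{for which}\qquad \frac{\lambda^4}{q}<0.95\quad\text{for all odd }q.
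\end{equation}

This saving is available when the quadrics have jointly high rank. Their matrices are values and derivatives of the resolvent of a principal submatrix of $A$, at points over which we have no control. We therefore prove a rank bound that holds simultaneously at all points of $\overline{\F}_q^{\,2}$. The same bound shows that at points of small degree, $xI-A$ behaves like a uniformly random symmetric matrix. The division into small, medium and large degrees follows Poonen \cite{Poo03,Poo04}. The description of squarefreeness through modules, and the values of the local densities, follow \cite{LVW26}.

Section \ref{sec_background} recalls standard facts, and Section \ref{sec_prelim} proves the counting results. The rank bound is in Section \ref{sec_rank}. Section \ref{sec_small} treats points of small and medium degree. Section \ref{sec_large} treats points of large degree and proves Theorem \ref{thm_large}. Theorems \ref{thm_walk} and \ref{thm_disc} are proved in Section \ref{sec_end}.

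\section{Preliminary background}\label{sec_background}

We write $k=\F_q$ and $K=\overline{\F}_q$. The map $\phi$ raises each coordinate of a vector to the $q$-th power, and the degree of a point of $K^r$ is the size of its $\phi$-orbit. Implied constants may depend on $q$ and $e$, and $n$ is assumed large. We set
$$
L=\lceil(\log n)^2\rceil,\qquad s=\lceil600\log n\rceil .
$$
By \eqref{eq_lambda}, we have $(\lambda^4/q)^s\le n^{-30}$. A quantity is \emph{negligible} if it is $O_C(n^{-C})$ for every $C$.

\subsection{Symmetric matrices}

Let $M$ be a symmetric matrix and $b$ a vector over a commutative ring, written in blocks as
$$
M=\begin{pmatrix}M'&X\\X^\tp&M''\end{pmatrix},\qquad b=\begin{pmatrix}b'\\b''\end{pmatrix},
$$
with $M'$ invertible. \emph{Eliminating} $M'$ means passing to
$$
T=M''-X^\tp M'^{-1}X,\qquad \beta=b''-X^\tp M'^{-1}b'.
$$
We have $\det M=\det M'\det T$ and $\coker(M\,|\,b)\cong\coker(T\,|\,\beta)$. If we \emph{border} $M$ by $b$, forming $\left(\begin{smallmatrix}M&b\\b^\tp&0\end{smallmatrix}\right)$, then $T$ and $\beta$ are both blocks of the Schur complement of $M'$.

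Over a field, a symmetric bilinear form is nondegenerate on every complement of its kernel. In particular, a symmetric matrix of rank $j$ has an invertible principal $j\times j$ submatrix.

By \cite{Mac69}, a uniform symmetric $j\times j$ matrix over $\F_Q$ has corank $c$ with probability
$$
Q^{-c(c+1)/2}\prod_{i=1}^c\frac{1-Q^{-(j-c+i)}}{1-Q^{-i}}\prod_{\substack{1\le i\le j-c\\ i\text{ odd}}}(1-Q^{-i}).
$$
This is $O(Q^{-c(c+1)/2})$ uniformly, and as $j\to\infty$ it tends to
\begin{equation}\label{eq_pi}
\pi_c=\frac{\pi_0}{\prod_{i=1}^c(Q^i-1)},\qquad \pi_0=\prod_{i\ge1\text{ odd}}(1-Q^{-i}).
\end{equation}

\subsection{Hilbert functions}

Let $Z\subset K^r$ be an irreducible closed subvariety. Let $K[Z]_{\le\tau}$ be the space of functions on $Z$ given by polynomials of degree at most $\tau$, and let $H_Z(\tau)$ be its dimension. Chardin \cite{Cha89} proved that
\begin{equation}\label{eq_chardin}
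H_Z(\tau)\le\deg Z\binom{\tau+\dim Z}{\dim Z}\le\deg Z\cdot(\tau+1)^{\dim Z}.
\end{equation}
We also have
\begin{equation}\label{eq_doubling}
H_Z(3\tau)\le3^rH_Z(\tau).
\end{equation}
Indeed, $H_Z(\tau)$ counts the standard monomials of degree at most $\tau$ for a graded monomial order, and divisors of standard monomials are standard. Dividing all exponents by $3$ and rounding down is a map that is at most $3^r$-to-one.

Finally, we use B\'ezout's inequality. If a polynomial of degree at most $\tau$ does not vanish identically on $Z$, then the components of its zero set in $Z$ have dimension $\dim Z-1$ and total degree at most $\tau\deg Z$.

\section{Preliminary results}\label{sec_prelim}

\subsection{Square factors and points of the plane}

Let $M=xI-A$ and $\chi=\det M\in k[x,t]$. Consider the $k[x,t]$-modules
$$
\cN_\Delta=k[x,t]/(\chi,\partial_x\chi),\qquad \cN_W=\coker(M\,|\,b).
$$
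For a closed point $z$ of the $(x,t)$-plane over $k$, we denote its maximal ideal by $\m_z$, and we write $z\mid P$ if $P\in\m_z$.

\begin{definition}
For $F\in\{\Delta,W\}$, let $\eps_F(z)$ be the minimum of $2$ and the length of $\cN_F$ localized at $z$.
\end{definition}

Since $k$ is perfect, the length can also be computed over $K$, at any point of $K^2$ above $z$. We use the same notation for such points.

\begin{lem}\label{lem_criterion}
Let $F\in\{\Delta,W\}$ and let $P$ be a prime. Then $P^2\nmid F$ if and only if
$$
\sum_{z\mid P}\frac{\deg z}{\deg P}\,\eps_F(z)\le1 .
$$
\end{lem}

\begin{proof}
As a $k[t]$-module, $\cN_F$ is the cokernel of an $n\times n$ matrix with determinant $\pm F$. For $\Delta$ this is the matrix of multiplication by $\partial_x\chi$ on $k[x,t]/(\chi)$. For $W$ it is $(b,Ab,\ldots,A^{n-1}b)$, by the Cayley--Hamilton theorem. So the $P$-adic valuation of $F$ is the length of $\cN_F$ at $P$. This is the sum of the lengths at the points $z\mid P$, weighted by $\deg z/\deg P$. If $F=0$, both sides are infinite.
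\end{proof}

By Nakayama's lemma, $\eps_F(z)$ depends only on $\cN_F/\m_z^2\cN_F$, and hence only on $(M,b)$ modulo $\m_z^3$. The ideal $(\chi,\partial_x\chi)$ is unchanged when $\chi$ is multiplied by a unit. So $\eps_F(z)$ is unchanged when we eliminate a block that is invertible at $z$, or replace $(M,b)$ by $(g^\tp Mg,g^\tp b)$ with $g$ invertible at $z$. If an elimination leaves a $1\times1$ matrix $T$, then locally $\cN_F$ is the quotient of the local ring by the ideal
\begin{equation}\label{eq_two_generators}
(T,\partial_xT)\quad\text{if }F=\Delta,\qquad\qquad (T,\beta)\quad\text{if }F=W.
\end{equation}

\subsection{Equations with an unknown parameter}

We want to count the $a\in k^N$ that satisfy a system of equations for at least one value of a parameter $\omega\in K^r$. The basic tool is a version with parameters of the footprint bound \cite{GH00}. For a space of functions $\cH$, we write $\cH^j$ for the span of the products of $j$ of its elements.

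\begin{lem}\label{lem_footprint}
Let $Z$ be a set, and let $\cH$ be a finite-dimensional $K$-space of functions $Z\to K$ containing $1$. Let $h:Z\to GL_N(K)$ be such that the entries of $h$ and $h^{-1}$ lie in $\cH$. Let $\Sigma\subset Z\times k^N$, and regard the coordinates of $\xi=h(\omega)a$ as functions of $(\omega,a)\in\Sigma$.

Give each variable $\xi_i$ an integer weight between $10$ and $13$. Let $g_1,\ldots,g_m\in K[\xi]$ be weighted homogeneous. Suppose that each $g_l$ agrees on $\Sigma$ with a polynomial in $\xi$ of smaller weight and with coefficients in $\cH^3$. Then the projection of $\Sigma$ to $k^N$ has at most
$$
\dim\frac{K[\xi]}{(g_1,\ldots,g_m,\xi_1^q,\ldots,\xi_N^q)}\cdot\dim\cH^{14q^2N}
$$
elements.
\end{lem}

\begin{proof}
Since $\phi a=a$, we have $\phi\xi=\phi(h)h^{-1}\xi$ on $\Sigma$. So $\xi_i^q$, whose weight is at least $30$, agrees with a linear form in $\xi$. Thus every listed generator of the ideal agrees on $\Sigma$ with a polynomial of smaller weight and with coefficients in $\cH^{q+1}$.

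Let $\mathcal B$ be a monomial basis of the graded quotient ring. A monomial of weight $w$ is a $K$-linear combination of elements of $\mathcal B$ and of monomial multiples of the generators, all of weight $w$. Substituting for the generators and using induction on $w$, we see that it agrees on $\Sigma$ with a combination of $\mathcal B$ with coefficients in $\cH^{(q+1)w}$.

Every function $k^N\to K$ is a polynomial in $a$ of degree at most $(q-1)N$. It is therefore a polynomial in $\xi$ of weight at most $13(q-1)N$, with coefficients in $\cH^{(q-1)N}$. Since $13(q^2-1)N+(q-1)N\le14q^2N$, its pullback to $\Sigma$ lies in the span of $\cH^{14q^2N}\mathcal B$. These pullbacks form a space whose dimension is the size of the projection.
\end{proof}

\begin{lem}\label{lem_linear}
Let $f_1,\ldots,f_m\in K[\omega_1,\ldots,\omega_r,a_1,\ldots,a_N]$ have degree at most $1$ in $a$, and degree at most $\tau_i$ in $\omega_i$, where $\tau_i\ge1$. Consider the $a\in k^N$ for which there is an $\omega\in K^r$ such that all $f_l(\omega,a)$ vanish and the linear parts of the $f_l(\omega,\cdot)$ are linearly independent. Their number is at most
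$$
q^{N-m}\prod_{i=1}^r(30q^2N^2\tau_i).
$$
\end{lem}

\begin{proof}
Choose one $\omega$ for each such $a$, and let $Z$ be the finite set of chosen values. As $K$ is infinite, there are $N-m$ constant linear forms that complete the linear parts to an invertible matrix $h(\omega)$ for all $\omega\in Z$. Let $\cH$ consist of the polynomials of degree at most $2N\tau_i$ in each $\omega_i$, divided by $\det h$. On the solutions we have $\xi_l=-f_l(\omega,0)$ for $l\le m$. Apply Lemma \ref{lem_footprint} with $g_l=\xi_l$ and all weights equal to $10$. The quotient ring has dimension $q^{N-m}$, and $\dim\cH^{14q^2N}\le\prod_i(28q^2N^2\tau_i+1)$.
\end{proof}

\subsection{Quadratic equations of high rank}

The constant $\lambda$ comes from a known Hilbert--Kunz function (see \cite{Con96}). We include the short computation.

\begin{lem}\label{lem_hk}
The ring $K[y_1,y_2,w_1,w_2]/(y_1w_1+y_2w_2,\,y_1^q,y_2^q,w_1^q,w_2^q)$ has dimension $(4q^3-q)/3=\lambda q^3$.
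\end{lem}

\begin{proof}
The coordinate ring of the quadric is the subring of $K[u_1,u_2,v_1,v_2]$ generated by the four products $u_iv_j$. It has a basis of monomials $u^\alpha v^\beta$ with $|\alpha|=|\beta|$. The ideal generated by the $(u_iv_j)^q$ is spanned by those with $\max\alpha\ge q$ and $\max\beta\ge q$. The number of basis monomials with $\max\alpha<q$ is $\sum_\alpha(|\alpha|+1)=q^3$, and likewise for $\beta$. The number satisfying both inequalities is $1^2+\cdots+q^2+\cdots+1^2=(2q^3+q)/3$. The dimension is thus $2q^3-(2q^3+q)/3$.
\end{proof}

\begin{prop}\label{prop_quadratic}
Let $r\le3$ and $\tau\ge1$. Let $f_1,\ldots,f_m\in K[\omega_1,\ldots,\omega_r,a_1,\ldots,a_N]$ have degree at most $2$ in $a$ and at most $\tau$ in $\omega$. Write the quadratic part of $f_l$ as $\frac12a^\tp B_l(\omega)a$, with $B_l$ symmetric. Call $\omega\in K^r$ \emph{regular} if every nontrivial $K$-linear combination of the $B_l(\omega)$ has rank at least $60m^2$.

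Then the number of $a\in k^N$ such that $f_1(\omega,a)=\cdots=f_m(\omega,a)=0$ for some regular $\omega$ is
$$
O\left((N^3\tau)^r\lambda^mq^{N-m}\right).
$$
\end{prop}

\begin{proof}
Let $Z\subset K^r$ be an irreducible closed subvariety containing a regular point. We first bound the contribution of a dense open subset of $Z$.

Let $\Omega$ be an algebraic closure of $K(Z)$. The irregular locus is the projection of a closed subset of $\mathbb A^r\times\mathbb P^{m-1}$, so it is closed and misses the generic point of $Z$. Hence every nontrivial $\Omega$-linear combination of the $B_l$ has rank at least $60m^2$.

\case{Step 1: isotropic vectors of low degree}
We construct $u_1,\ldots,u_{2m}\in(K[Z]_{\le\tau})^N$ such that $u_i^\tp B_lu_j=0$ for all $i,j,l$, and such that the $2m^2$ vectors $B_lu_i$ are linearly independent over $\Omega$. We count coefficients, as in the Tsen--Lang theorem \cite{Lan52}.

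Suppose that $u_1,\ldots,u_{j-1}$ have been chosen, and let $V$ be the span of the $B_lu_i$ with $i<j$. Let $Y\subset\Omega^N$ be the set of $u$ that some nontrivial combination of the $B_l$ maps into $V$. It is a closed cone, and its dimension $\delta$ satisfies
$$
\delta\le(N-60m^2)+\dim V+(m-1)\le N-58m^2 .
$$
A generic linear map $\Omega^N\to\Omega^\delta$ has finite fibers on $Y$. Since $K$ is infinite, we may choose such a map with coefficients in $K$. Put $H=H_Z(\tau)$, and identify $(K[Z]_{\le\tau})^N$ with $K^{NH}$. Its intersection $Y'$ with $Y$ is closed, and maps to $K^{\delta H}$ with finite fibers. So $\dim Y'\le(N-58m^2)H$.

The conditions $u^\tp B_lu=0$ and $u^\tp B_lu_i=0$ ($i<j$) are at most $2m^2$ identities in $K[Z]_{\le3\tau}$. By \eqref{eq_doubling}, they amount to at most $54m^2H$ homogeneous equations on $K^{NH}$. Their solution set has dimension at least $(N-54m^2)H$, so it contains a vector $u_j\notin Y'$. This completes the construction.

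\case{Step 2: adapted coordinates}
Let $U$ be the matrix with columns $u_i$. Choose a set $J$ of $2m$ rows such that $U_J$ is invertible over $K(Z)$. Define linear forms in $a$ by
$$
y=U_J^{-1}a_J,\qquad w_{li}=u_i^\tp B_la .
$$
The forms $(a-Uy)_j$, $j\notin J$, are a basis of the forms vanishing on the columns of $U$. The $w_{li}$ vanish there and are independent. We complete them to a basis using some of the $(a-Uy)_j$, which we call $v$. Then $\xi=(y,w,v)=ha$ is a system of coordinates over $K(Z)$.

The matrix $h_0=(\det U_J)h$ has polynomial entries of degree $O(N\tau)$. Put $\vartheta_Z=\det U_J\cdot\det h_0$. By Cramer's rule, there is a $\tau_1=O(N^2\tau)$, independent of $Z$, such that $\deg\vartheta_Z\le\tau_1$ and the space
$$
\cH=\vartheta_Z^{-1}K[Z]_{\le\tau_1}
$$
contains the entries of $h$ and $h^{-1}$ and the coefficients of the $f_l$.

The vector $a-Uy$ is a linear function of $(w,v)$, and $U^\tp B_lU=0$. Therefore
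$$
\tfrac12a^\tp B_la=\sum_{i=1}^{2m}y_iw_{li}+(\text{a quadratic form in }w,v).
$$
Give weight $13$ to the $y_i$, weight $11$ to $w_{l,2l-1}$ and $w_{l,2l}$ for each $l$, and weight $10$ to the other coordinates. Then
$$
g_l=y_{2l-1}w_{l,2l-1}+y_{2l}w_{l,2l}
$$
has weight $24$, while $f_l-g_l$ has weight at most $23$ and coefficients in $\cH^3$. The $g_l$ involve disjoint sets of variables. By Lemmas \ref{lem_footprint} and \ref{lem_hk}, the number of $a$ with a solution $\omega\in Z$ satisfying $\vartheta_Z(\omega)\ne0$ is at most
\begin{equation}\label{eq_stratum}
(\lambda q^3)^mq^{N-4m}H_Z(\tau_2)=\lambda^mq^{N-m}H_Z(\tau_2),\qquad\tau_2=14q^2N\tau_1 .
\end{equation}

\case{Step 3: stratification}
Start with $Z=K^r$. Repeat the argument on each component of $Z\cap\{\vartheta_Z=0\}$ that contains a regular point, and continue in this way. Every regular point is eventually covered. The varieties at stage $j$ have dimension $r-j$ and total degree at most $\tau_1^j$. By \eqref{eq_chardin}, the sum of $H_Z(\tau_2)$ over all the varieties is at most $(r+1)(\tau_2+1)^r$. Summing \eqref{eq_stratum} proves the proposition.
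\end{proof}

\subsection{Subspaces that are nearly Frobenius stable}

A \emph{string} of length $l\ge1$ is a sequence $w,\phi w,\ldots,\phi^{l-1}w$ of vectors over $K$. The next lemma is a semilinear analog of the Brunovsk\'y normal form \cite{Bru70}.

\begin{lem}\label{lem_strings}
Let $U\subset K^\nu$ be a subspace, and let $\gamma=\dim(U+\phi U)-\dim U$. Then $U$ has a basis consisting of $\gamma$ strings and of vectors in $k^\nu$.
\end{lem}

\begin{proof}
We use induction on $\dim U$. If $\gamma=0$, then the reduced echelon basis of $U$ is fixed by $\phi$. Otherwise $U'=U\cap\phi^{-1}U$ has dimension $\dim U-\gamma$, and has a basis of the required kind with some number $\gamma'$ of strings. Lengthen each of its strings by one. The resulting $\dim U'+\gamma'$ vectors span $U'+\phi U'$, which has this dimension and lies in $U$. So they are independent. We complete them to a basis of $U$ by $\gamma-\gamma'$ strings of length one.
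\end{proof}

\section{The typical rank of the resolvent}\label{sec_rank}

The results of this section will be applied to principal submatrices, sometimes after a change of basis. So here $A=\sum_{i=0}^eA_it^i$ has size $\nu$ with $n/2\le\nu\le n$, the $A_i$ are independent uniform symmetric matrices over $k$, and
$$
M=xS-A
$$
for a fixed invertible diagonal matrix $S$ over $k$. Linear functionals are applied to vectors and matrices entry by entry.

\begin{definition}
The matrix $M$ is \emph{typical} if for every quotient algebra $R$ of $K[x,t]$ with $\dim R\le L$, and every nonzero linear functional $\mu:R\to K$,
$$
\dim\{u\in R^\nu:\ \mu(u)=0,\ Mu\in K^\nu\}\le\nu/2 .
$$
\end{definition}

If $M$ is typical and invertible over $R$, then $y\mapsto M^{-1}y$ embeds the kernel of $\mu(M^{-1})$ in this space. Hence
\begin{equation}\label{eq_rank}
\operatorname{rank}\mu(M^{-1})\ge\nu/2 .
\end{equation}

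\subsection{Expansion of small subspaces}

For a subspace $E\subset K^\nu$, put $E^+=SE+A_0E+\cdots+A_eE$. Let $\nu'=\lfloor\nu/(4L)\rfloor$, and identify $K^{\nu-\nu'}$ with the vectors whose last $\nu'$ coordinates vanish.

\begin{lem}\label{lem_expansion}
With probability $1-O(\exp(-\sqrt n))$, every subspace $E\subset K^{\nu-\nu'}$ with $1\le\dim E\le L$ satisfies $\dim E^+>(e+1)\dim E$.
\end{lem}

\begin{proof}
Put $\delta(E)=(e+1)\dim E-\dim E^+$. We have $\delta(\phi E)=\delta(E)$. Since $(E+E')^+=E^++E'^+$ and $(E\cap E')^+\subset E^+\cap E'^+$, we also have
\begin{equation}\label{eq_supermodular}
\delta(E+E')+\delta(E\cap E')\ge\delta(E)+\delta(E').
\end{equation}
Suppose that the conclusion fails, and take a counterexample $E$ of least dimension. Then $\delta(E)\ge0$, while $\delta\le0$ on all proper subspaces of $E$ and of its conjugates. Let $E_j=E+\phi E+\cdots+\phi^jE$. Either $E_{j+1}=E_j$, or $E_j\cap\phi^{j+1}E$ is a proper subspace of $\phi^{j+1}E$. So \eqref{eq_supermodular} gives $\delta(E_j)\ge0$ for all $j$.

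Let $U$ be the first $E_j$ that is $\phi$-stable or has dimension at least $L^3$. Put $d=\dim U$ and $\gamma=\dim(U+\phi U)-d$. Then $\gamma\le L$, and $\gamma=0$ unless $d\ge L^3$. Hence
\begin{equation}\label{eq_dgamma}
1\le d\le2L^3,\qquad\gamma\le d/L^2 .
\end{equation}
Let $X$ be the $\nu\times d$ matrix of a basis of $U$ as in Lemma \ref{lem_strings}. Since $\delta(U)\ge0$, the columns of $SX,A_0X,\ldots,A_eX$ satisfy $d$ independent linear relations. We write these as
\begin{equation}\label{eq_relations}
\sum_{i=0}^eA_iXC_i=SXC,
\end{equation}
with $d\times d$ matrices $C,C_0,\ldots,C_e$ over $K$. As $SX$ is injective, the rows of $C_0,\ldots,C_e$ together span $K^d$.

Choose a set $J$ of $d$ rows with $X_J$ invertible. The rows of \eqref{eq_relations} outside $J$ are $(\nu-d)d$ affine linear equations in the entries of the $A_i$. Their linear parts are independent. Indeed, for $j\notin J$, the variables $(A_i)_{jJ}$ occur in no row outside $J$ other than row $j$, and their contribution $\sum_i(A_i)_{jJ}X_JC_i$ maps onto $K^d$.

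Now fix $d$, $J$, the lengths of the strings, and the $d_0$ remaining columns of $X$, which lie in $k^{\nu-\nu'}$. We apply Lemma \ref{lem_linear}. The parameters are the $(e+2)d^2$ entries of $C,C_0,\ldots,C_e$, and the $\nu-\nu'$ coordinates of the first vector of each string. The equations have degree at most $1$ in each of the former, and at most $q^l$ in each coordinate belonging to a string of length $l$. So the probability that a solution of this kind exists is at most
$$
q^{-(\nu-d)d}\,q^{(d-d_0)(\nu-\nu')}\,n^{O(\gamma n+d^2)}.
$$
There are at most $q^{d_0(\nu-\nu')}$ choices for the $d_0$ columns, and $n^{O(d)}$ choices for $J$ and the lengths. By \eqref{eq_dgamma}, the total for a given $d$ is at most
$$
\left(q^{-\nu'}n^{O(n/L^2+L^3)}\right)^d\le q^{-\nu'd/2},
$$
since $\nu'\gg n/L$. Summing over $d\ge1$ completes the proof.
\end{proof}

\subsection{Ranks and coranks}

\begin{prop}\label{prop_typical}
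The matrix $M$ is typical with probability $1-O(\exp(-\sqrt n))$.
\end{prop}

\begin{proof}
Assume the conclusion of Lemma \ref{lem_expansion}, and suppose that $R$ and $\mu$ violate the definition. On the space in the definition, the vanishing of the last $\nu'$ coordinates of both $u$ and $Mu$ amounts to at most $L\nu'\le\nu/4$ linear conditions. So we can find a nonzero $u$ satisfying them. Write $Mu=Sy$ with $y\in K^{\nu-\nu'}$.

Let $V\subset\ker\mu$ be the span of the coordinates of $u$. The space $E_0=\{\psi(u):\psi\in R^*\}$, where $R^*$ is the dual space, has dimension $\dim V$. Put $E=E_0+Ky$, so that $E\subset K^{\nu-\nu'}$ and $1\le\dim E\le L$. By Lemma \ref{lem_expansion}, the kernel of
$$
E^{e+2}\to E^+,\qquad(v,v_0,\ldots,v_e)\mapsto Sv-\sum_iA_iv_i,
$$
has dimension less than $\dim E$.

On the other hand, $S(xu-y)=\sum_iA_it^iu$. So this kernel contains
$$
\bigl(\psi(xu-y),\psi(u),\psi(tu),\ldots,\psi(t^eu)\bigr)
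$$
for every $\psi\in R^*$. These vectors form a space of dimension $\dim V'$, where $V'\supset V$ is the span of the coordinates of $xu-y,u,tu,\ldots,t^eu$. Thus
$$
\dim V\le\dim V'<\dim E\le\dim V+1 .
$$
It follows that $V'=V$ and $y\notin E_0$.

Since $y\notin E_0$, there is a $w\in K^\nu$ with $w^\tp u=0$ and $w^\tp y=1$. Then $-1=w^\tp(xu-y)\in V$. Now $V'=V$ gives $xV\subset V$, and also $tV\subset V$ because $e\ge1$. Hence $V=R$, contradicting $V\subset\ker\mu$.
\end{proof}

\begin{lem}\label{lem_corank}
Outside an event of negligible probability, $M(z)$ has corank at most $L$ for all $z\in K^2$.
\end{lem}

\begin{proof}
If $M(z)$ has corank $c$, then some principal block $M'$ of size $\nu-c$ is invertible at $z$, and its Schur complement vanishes at $z$. Fix the position of $M'$. Condition on all coefficients except the $N=c(c+1)/2$ entries of $A_0$ in the complementary block. After multiplication by $\det M'$, the entries of the Schur complement give $N$ affine linear equations with independent linear parts, of degree $O(n)$ in $z$. By Lemma \ref{lem_linear}, a solution $z$ with $\det M'(z)\ne0$ exists with probability at most $n^{O(1)}q^{-N}$. The sum $\sum_{c>L}n^{c+O(1)}q^{-c(c+1)/2}$ is negligible.
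\end{proof}

\section{Points of small and medium degree}\label{sec_small}

We return to $M=xI-A$ of size $n$, and fix $F\in\{\Delta,W\}$. For a closed point $z$, let $R_z=k[x,t]/\m_z^3$. It has dimension $6\deg z$ over $k$.

\begin{definition}
The \emph{uniform model} of size $j$ at $z$ is a uniform symmetric $j\times j$ matrix over $R_z$, together with an independent uniform vector in $R_z^j$. We define $\eps_F(z)$ in the model by using this pair in place of $(M,b)$.
\end{definition}

\subsection{Comparison with the uniform model}

\begin{prop}\label{prop_local}
Let $\cZ$ be a set of closed points with $\sum_{z\in\cZ}6\deg z\le L$. Up to a negligible error in total variation, uniformly in $\cZ$, the law of $(\eps_F(z))_{z\in\cZ}$ is a mixture of its laws in independent uniform models of sizes $j_z\ge L^2-L$.
\end{prop}

\begin{proof}
Put $\ell=L^2$ and $\nu=n-\ell$. Border $M$ by $b$, and write the result as
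$$
\begin{pmatrix}M'&X\\X^\tp&T_0\end{pmatrix},
$$
with $M'$ of size $\nu$ and $T_0$ of size $\ell+1$. Condition on $M'$ and $T_0$. By Proposition \ref{prop_typical} and Lemma \ref{lem_corank}, we may assume that $M'$ is typical and has corank $c_z\le L$ at each $z$.

For $z\in\cZ$, choose a principal block of $M'$ of size $\nu-c_z$ that is invertible at $z$, with index set $J_z$. Let $G_z$ be its inverse over $R_z$, extended by zeros to a $\nu\times\nu$ matrix. Eliminating this block leaves
\begin{equation}\label{eq_reduced}
\begin{pmatrix}D_z&Y_z\\Y_z^\tp&T_z\end{pmatrix},\qquad T_z=T_0-X^\tp G_zX .
\end{equation}
Here $D_z\equiv0\pmod{\m_z}$, and $Y_z$ consists of the rows of $(I-M'G_z)X$ outside $J_z$. Write $R=\prod_zR_z$, $G=(G_z)$, $Y=(Y_z)$ and $T=(T_z)$.

\case{Step 1: $T$ is nearly uniform and independent of $Y$}
Let $\mu:R\to k$ be a nonzero linear functional. For $y\in k^\nu$, the vector $(I-M'G_z)y$ vanishes in the coordinates $J_z$. So $M'Gy=y$ amounts to at most $L^2$ linear conditions over $k$. If moreover $\mu(G)y=0$, then $u=Gy$ lies in the space in the definition of a typical matrix, for $R\otimes K$. Hence $\dim\ker\mu(G)\le\nu/2+L^2$, and $\mu(G)$ has rank at least $n/4$.

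The pair $(Y,T)$ takes values in an additive group of order $q^{O(L^5)}$. A character of this group has the form
$$
\psi\Bigl(\sum_{i\le j}\mu_{ij}(T_{ij})+\mu'(Y)\Bigr),
$$
where $\psi$ is a fixed nontrivial character of $k$, and the $\mu_{ij}$ and $\mu'$ are $k$-linear. Suppose that some $\mu_{ij}\ne0$. The argument of $\psi$ is a quadratic polynomial in the constant terms of $X$. The matrix of its quadratic part has a nonzero multiple of $\mu_{ij}(G)$ as a block, so its rank is at least $n/4$. As $q$ is odd, the evaluation of quadratic Gauss sums bounds the expectation of the character by $q^{-n/8}$. By Fourier inversion we may therefore assume, at a negligible cost, that $T$ is a uniform symmetric matrix over $R$, independent of $Y$.

\case{Step 2: the first $\ell$ columns of $Y_z$ generate $R_z^{c_z}$}
The columns of $Y_z$ are independent. Each is the image of a column of $X$ under a linear map that is the identity on the coordinates outside $J_z$. By varying one constant term, we see that modulo $\m_z$ a column avoids any given proper subspace with probability at least $1-1/q$. Divide the first $\ell$ columns into $L$ groups of size $L$. While the span is proper, each group enlarges it with probability at least $1-q^{-L}$. So the assertion fails for some $z$ with probability at most $L^2q^{-L}$, which is negligible.

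\case{Step 3: a second elimination}
Condition on $Y$. Change basis in $R_z^\ell$ so that the first $\ell$ columns of $Y_z$ become $(I\ \ 0)$. The $T_z$ remain uniform and independent. The upper left block of size $2c_z$ in \eqref{eq_reduced} is now $\left(\begin{smallmatrix}D_z&I\\I&*\end{smallmatrix}\right)$, which is invertible. Eliminating it leaves the lower right block of $T_z$ of size $\ell-c_z+1$, shifted by a function of the other entries. This block is uniform, so we obtain independent uniform models of sizes $\ell-c_z$.
\end{proof}

\subsection{Probabilities in the uniform model}

The next lemma is the function field counterpart of the computations in \cite[\S4]{LVW26}.

\begin{lem}\label{lem_model}
Let $Q=q^{\deg z}$. In a uniform model of any size,
$$
\Pr[\eps_F(z)\ge1]=O(Q^{-2}),\qquad\Pr[\eps_F(z)=2]=O(Q^{-3}).
$$
As the size tends to infinity, the probabilities of $\eps_F(z)=0$ and $\eps_F(z)=1$ tend to $p(Q)$ and $p(Q)\kappa_F(Q)$ respectively, where
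$$
p(Q)=(1-Q^{-2})\prod_{i\ge3\text{ odd}}(1-Q^{-i}),\qquad
\kappa_\Delta(Q)=\frac{Q-1}{Q^2(Q+1)},\qquad\kappa_W(Q)=\frac{1-Q^{-2}}{Q^2}.
$$
\end{lem}

\begin{proof}
Condition on the reduction of the matrix modulo $\m_z$, and let $c$ be its corank. Eliminating a maximal invertible block leaves a uniform symmetric $c\times c$ matrix $T$ with entries in $\m_zR_z$, and an independent uniform $\beta\in R_z^c$. If $c=0$, then $\eps_F(z)=0$.

\case{$F=\Delta$}
Let $c=1$. Then $\eps_\Delta(z)=0$ exactly when $\partial_xT(z)\ne0$. Otherwise, $\eps_\Delta(z)=1$ exactly when $T$ and $\partial_xT$ have independent differentials, that is, when $\partial_tT(z)$ and $\partial_x^2T(z)$ are both nonzero. These three derivatives are independent and uniform in $\F_Q$. If $c\ge2$, then $\det T\in\m_z^2$, and $\eps_\Delta(z)=2$. So the two limits are
$$
\pi_0+\pi_1(1-Q^{-1})\qquad\text{and}\qquad\pi_1Q^{-1}(1-Q^{-1})^2 .
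$$

\case{$F=W$}
If $c=1$ and $\beta$ is a unit, the cokernel vanishes. If $c=1$ and $\beta\in\m_z$, it is the quotient of $R_z$ by two independent uniform elements of $\m_z$. The same holds if $c=2$ and $\beta\not\equiv0$, the two elements being the entries of $(\beta_2,-\beta_1)T$. Two such elements generate $\m_z$ with probability $(1-Q^{-1})(1-Q^{-2})$. In the remaining cases the cokernel needs at least two generators. So the two limits are
$$
\pi_0+\pi_1(1-Q^{-1})\qquad\text{and}\qquad\bigl(\pi_1Q^{-1}+\pi_2(1-Q^{-2})\bigr)(1-Q^{-1})(1-Q^{-2}).
$$

Substituting \eqref{eq_pi} gives the stated values. The upper bounds follow from the same case analysis, since $\Pr[c=1]=O(Q^{-1})$ and $\Pr[c\ge2]=O(Q^{-3})$.
\end{proof}

\section{Points of large degree}\label{sec_large}

\subsection{Equations in a Schur complement}

Let $M'$ be a fixed typical matrix of size $\nu$, where $n/2\le\nu\le n$. Let $X$ be a $\nu\times c$ matrix, $c\le n$, with entries in $k[t]$ of degree at most $e$. Assume that its constant terms are independent and uniform, and that its other coefficients are fixed. Let $T_0$ be a fixed symmetric $c\times c$ matrix over $k[x,t]$ with entries of degree at most $e$, and put
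$$
T=T_0-X^\tp M'^{-1}X .
$$
We consider systems of the form
\begin{equation}\label{eq_system}
(D_lT_{i_lj_l})(z_l)=0,\qquad l=1,\ldots,m,
\end{equation}
where $i_l\le j_l$, $z_l\in K^2$, and $D_l$ is a $K$-linear combination of $1,\partial_x,\partial_t,\partial_x^2,\partial_x\partial_t,\partial_t^2$. The coordinates of $z_l$ and the coefficients of $D_l$ are polynomials of degree at most $\sigma$ in a parameter $\omega\in K^r$, where $\sigma\ge1$ and $r\le3$.

\begin{definition}
A value of $\omega$ is \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item There are at most $L/6$ distinct points among the $z_l$, and $M'$ is invertible at each of them.
\item Operators $D_l$ that share the same triple $(i_l,j_l,z_l)$ are linearly independent.
\end{enumerate}
\end{definition}

\begin{lem}\label{lem_sieve}
If $m\le n^{1/3}$, then \eqref{eq_system} has an admissible solution with probability at most $n^{22}\sigma^r(\lambda/q)^m$.
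\end{lem}

\begin{proof}
Let $a_1,\ldots,a_c\in k^\nu$ be the constant terms of the columns of $X$. These are $N\le n^2$ variables. Multiply the $l$-th equation by $\det M'(z_l)^3$. It becomes a polynomial of degree at most $2$ in $a$ and $O(n\sigma)$ in $\omega$. At an admissible $\omega$, its quadratic part is a nonzero multiple of
$$
a_{i_l}^\tp\,(D_lM'^{-1})(z_l)\,a_{j_l}.
$$
Let $R$ be the product of the rings $K[x,t]/\m_z^3$ over the distinct points $z$ among the $z_l$. It is a quotient of $K[x,t]$ of dimension at most $L$. Since $q$ is odd, the six operators listed above, evaluated at these points, form a basis of $R^*$. So a nontrivial combination of the quadratic parts equals $\sum_{i\le j}a_i^\tp\mu_{ij}(M'^{-1})a_j$, with $\mu_{ij}\in R^*$ not all zero. By \eqref{eq_rank}, its rank is at least $\nu/2\ge60m^2$. Thus every admissible $\omega$ is regular. Proposition \ref{prop_quadratic} bounds the probability by $O((n^7\sigma)^r(\lambda/q)^m)$.
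\end{proof}

\subsection{Excluding large square factors}

The first assertion below implies Theorem \ref{thm_large}.

\begin{prop}\label{prop_large}
Let $F\in\{\Delta,W\}$. With probability $1-O(n^{-5})$, both of the following hold.
\begin{enumerate}
\item No prime $P$ with $\deg P\ge s$ satisfies $P^2\mid F$.
\item If $\deg P<s$, $z\mid P$ and $\deg z\ge4s$, then $\eps_F(z)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
We work with points of $K^2$. We first show that, with probability $1-O(n^{-5})$, the matrix $M$ has corank at most $1$ at every point of degree at least $s$.

By Lemma \ref{lem_corank}, it is enough to consider coranks $c$ with $2\le c\le L$. By Proposition \ref{prop_typical} and a union bound, we may discard the event that some principal block of size at least $n-L$ is not typical. Suppose that $M(z)$ has corank $c$ and $\deg z\ge s$. Then one of the at most $n^c$ principal blocks $M'$ of size $n-c$ is invertible at $z$, and its Schur complement $T$ vanishes at $z$. Since $M$ is defined over $k$, the same holds at the distinct points $z,\phi z,\ldots,\phi^{s-1}z$.

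Select $c+1$ of the entries $T_{ij}$ with $i\le j$. Their vanishing at these $s$ points is a system \eqref{eq_system} with $r=2$, $\sigma=q^s$ and $m=(c+1)s$, and $\omega=z$ is admissible. We condition on all coefficients except the constant terms of the off-diagonal block and apply Lemma \ref{lem_sieve}. After summing over the blocks, the probability is at most
$$
n^{c+22}q^{2s}(\lambda/q)^{(c+1)s}=n^{24}(\lambda^3/q)^s\bigl(n(\lambda/q)^s\bigr)^{c-2}\le n^{-6}.
$$
Summing over $c$ proves the claim.

We may now assume that $M$ has corank exactly $1$ at every point of degree at least $s$ where $\eps_F\ge1$. By Lemma \ref{lem_criterion}, a failure of either assertion falls into one of three cases, listed below. Each case involves one or two such points.

Let $v,v'$ span the kernels of $M$ at these points, with $v=v'$ if there is only one. There is a vector $y$, equal to a standard basis vector or to a sum of two distinct ones, with $y^\tp v\ne0$ and $y^\tp v'\ne0$. To find it, use a common index of the two supports if there is one, and otherwise one index from each. We take a union bound over the at most $n^2$ possibilities for $y$.

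Since $y^\tp y\ne0$, we can fix an orthogonal basis of $k^n$ ending in $y$. In this basis $M$ becomes $xS-A$, with $S$ diagonal and invertible, and $(A,b)$ has the same law as before. The upper left block $M'$ of size $n-1$ is the restriction of the form to $y^\perp$, so it is invertible at our points and their conjugates. By Proposition \ref{prop_typical}, we may assume that it is typical.

Border $M$ by $b$ and eliminate $M'$, obtaining a $2\times2$ matrix $T$. By \eqref{eq_two_generators}, $\cN_F$ is locally cut out by
$$
f=T_{11},\qquad g=\begin{cases}\partial_xT_{11},&F=\Delta,\\ T_{12},&F=W.\end{cases}
$$
We apply Lemma \ref{lem_sieve} after conditioning as before. The bounds below include the factor $n^2$ for $y$.

\case{Two points $(x_1,t_0)\ne(x_2,t_0)$ have $\eps_F\ge1$, and $\deg t_0\ge s$}
Both $f$ and $g$ vanish at the $2s$ distinct points $\phi^j(x_i,t_0)$, for $i=1,2$ and $0\le j<s$. So $\omega=(x_1,x_2,t_0)$ is an admissible solution of a system with $r=3$, $\sigma=q^s$ and $m=4s$. The probability is at most $n^{24}(\lambda^4/q)^s\le n^{-6}$.

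\case{A point $z=(x_0,t_0)$ has $\eps_F(z)=2$, and $\deg t_0\ge s$}
Here $f$ and $g$ vanish at $z$ and have dependent differentials. Thus $Df(z)=Dg(z)=0$, where $D=\partial_t+\theta\partial_x$ for some $\theta\in K$, or $D=\partial_x$.

In the first situation we use the four equations $f=g=Df=Dg=0$, with $(z,\theta)$ replaced by $\phi^j(z,\theta)$ for $0\le j<s$. The operators $1,\partial_x,D,D\partial_x$ are independent, so $\omega=(z,\theta)$ is admissible for either choice of $F$. We have $r=3$, $\sigma=q^s$ and $m=4s$, and the bound is again $n^{-6}$.

In the second situation we use the three equations $f=g=\partial_xg=0$ at the points $\phi^jz$, $0\le j<s$. Then $\omega=z$ is admissible, with $r=2$, $\sigma=q^s$ and $m=3s$. The bound is $n^{24}(\lambda^3/q)^s\le n^{-6}$.

\case{A point $z=(x_0,t_0)$ has $\eps_F(z)\ge1$, with $\deg t_0<s$ and $\deg z\ge4s$}
There are at most $q^s$ values of $t_0$, and we fix one. Both $f$ and $g$ vanish at the distinct points $\phi^jz$, $0\le j<4s$. So $\omega=x_0$ is an admissible solution of a system with $r=1$, $\sigma=q^{4s}$ and $m=8s$. The total probability is at most
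$$
n^{24}q^{5s}(\lambda/q)^{8s}\le n^{24}(\lambda^4/q)^{2s}\le n^{-6}.
$$
Adding the three cases completes the proof.
\end{proof}

\section{The probability of being squarefree}\label{sec_end}

\begin{proof}[Proof of Theorems \ref{thm_walk} and \ref{thm_disc}]
Fix $F\in\{\Delta,W\}$, and let $\cE$ be the event that $P^2\nmid F$ for all $P\in\cP$. For a fixed integer $d_0$, let $\cE_{d_0}$ be the event that
$$
\sum_{z\mid P,\ \deg z\le d_0}\frac{\deg z}{\deg P}\,\eps_F(z)\le1\qquad\text{for all }P\in\cP.
$$
By Lemma \ref{lem_criterion}, $\cE\subset\cE_{d_0}$.

Suppose that $\cE_{d_0}$ and the conclusions of Proposition \ref{prop_large} hold, but $\cE$ fails. Then for some prime $P$ and some $d$ with $d_0<d<4s$, one of the following occurs.
\begin{enumerate}
\item A point $z\mid P$ of degree $d$ has $\eps_F(z)=2$.
\item A point $z\mid P$ of degree $d\ge2\deg P$ has $\eps_F(z)\ge1$.
\item Two distinct points $z,z'\mid P$ of degree $d=\deg P$ both have $\eps_F\ge1$.
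\end{enumerate}
For a given $d$, the numbers of candidates are $O(q^{2d})$, $O(q^{3d/2})$ and $O(q^{3d})$, respectively. By Proposition \ref{prop_local} and Lemma \ref{lem_model}, their probabilities are $O(q^{-3d})$, $O(q^{-2d})$ and $O(q^{-4d})$, up to negligible errors. There are only $n^{O(1)}$ candidates in total, so
\begin{equation}\label{eq_tail}
\limsup_{n\to\infty}\Pr[\cE_{d_0}\setminus\cE]=O(q^{-d_0/2}).
\end{equation}

The event $\cE_{d_0}$ involves a fixed finite set of points. It says that over each $P\in\cP$, all these points have $\eps_F=0$, except for at most one point of degree $\deg P$ with $\eps_F=1$. There are $|P|$ points of that degree over $P$. Proposition \ref{prop_local} and Lemma \ref{lem_model} give
\begin{equation}\label{eq_truncated}
\lim_{n\to\infty}\Pr[\cE_{d_0}]=\prod_{\substack{P\in\cP\\ \deg P\le d_0}}\Biggl(\bigl(1+|P|\,\kappa_F(|P|)\bigr)\prod_{\substack{z\mid P\\ \deg z\le d_0}}p(q^{\deg z})\Biggr).
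\end{equation}
The points omitted from the inner products satisfy $\deg z\ge2\deg P$, and $p(Q)=1+O(Q^{-2})$. Including them therefore changes \eqref{eq_truncated} by a factor $1+O(q^{-d_0/2})$.

Put $u=|P|$. The points $z\mid P$ are the closed points of the affine line over $\F_u$, so $\prod_{z\mid P}(1-q^{-i\deg z})=1-u^{1-i}$ for $i\ge2$. Hence
$$
\prod_{z\mid P}p(q^{\deg z})=(1-u^{-1})\prod_{j\ge1}(1-u^{-2j}).
$$
Moreover,
$$
(1-u^{-1})\bigl(1+u\kappa_W(u)\bigr)=1-\frac1{u^2}-\frac1{u^3}+\frac1{u^4},\qquad
(1-u^{-1})\bigl(1+u\kappa_\Delta(u)\bigr)=1-\frac{3u-1}{u^2(u+1)}.
$$
So the completed factor at $P$ is $\rho_F(|P|)$. It is positive and equals $1+O(|P|^{-2})$, so the product over $\cP$ converges to a positive number. Letting $d_0\to\infty$ in \eqref{eq_tail} and \eqref{eq_truncated} proves both theorems.
\end{proof}

\end{document}
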